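\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\dbar{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[]{A factorisation theorem for compact pseudoconcave sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{introduction}
\subsection{ }
Let $C_0$ be a smooth curve in a compact K\"ahler surface $Y$. F.~Campana asked whether $C_0$ must be a fiber of a map to a curve when $C_0.C_0=0$ and the image of $\pi_1(C_0)$ has infinite index in $\pi_1(Y)$. P.~Dingoyan \cite[Theorem 1.1.1]{Din} obtained the fibration under an extra assumption on the covering $X\to Y$ attached to this image: some finite covering of $X$ has to be Galois over $Y$, or to carry a proper Green function.

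We show that the factorisation needs neither this assumption nor a divisor. What matters is that the complement of $C_0$ is locally Stein.

Let $(Y,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq2$. A closed set is \emph{pseudoconcave} if its complement is locally Stein. Examples are complex hypersurfaces, Levi flat hypersurfaces, laminations by complex hypersurfaces and supports of closed positive $(1,1)$-currents. No regularity is required. A compact complex hypersurface is \emph{negative} if the matrix $\int c_1(D_i)\wedge c_1(D_j)\wedge\omega^{n-2}$ of its irreducible components is negative definite.

Two kinds of maps occur.
\begin{trivlist}
\item[a)] A \emph{holomorphic fibration} is a holomorphic map $f:Y\to B$ onto a smooth curve, with connected fibers.
\item[b)] Let $\Gamma$ be a discrete cocompact group of isometries of $\RR$, let $Z\to Y$ be a Galois covering with group $\Gamma$, and let $\rho:Z\to\RR$ be an equivariant (hence proper) pluriharmonic function. Assume that the levels of $\rho$ are connected, and that in each regular level every leaf of $\ker\partial\rho$ is dense. The induced map $f:Y\to B=\RR/\Gamma$ is a \emph{pluriharmonic fibration}. Its base is a circle or a segment.
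\end{trivlist}

\begin{theorem}\label{main}
Let $K\subset Y$ be a non empty compact connected pseudoconcave set. Assume:
\begin{trivlist}
\item[i)] $K$ is not a negative hypersurface,
\item[ii)] for some connected open neighborhood $U$ of $K$, the image $H$ of $\pi_1(U)$ in $\pi_1(Y)$ has index at least three, finite or infinite.
\end{trivlist}
Then there is a holomorphic or pluriharmonic fibration $f:Y\to B$ such that
$$f(K)\neq B\qquad\text{and}\qquad f^{-1}\bigl(\partial f(K)\bigr)\subset K .$$
It lifts to a proper map $f':X\to B'$ with connected fibers on the covering $X$ with fundamental group $H$. Moreover:
\begin{trivlist}
\item[1)] if $Y\setminus K$ is connected, then $K=f^{-1}(f(K))$;
\item[2)] if $K$ is a complex hypersurface, then $f$ is holomorphic, $K$ is a fiber and $X$ is holomorphically convex;
\item[3)] if $K$ is a Levi flat hypersurface of class $C^1$, then $K$ is a union of fibers of a holomorphic fibration, or a single fiber of a pluriharmonic one.
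\end{trivlist}
\end{theorem}

Campana's question is the special case of 2) where $n=2$, $K$ is smooth and the index is infinite. The bound three is optimal, both kinds of fibrations are needed, and neither i) nor the K\"ahler assumption can be dropped (sect.~\ref{examples}).

\subsection{ }
For a divisor, one starts from the Poincar\'e--Lelong equation. A general $K$ comes with no current and no cohomology class, so the first task is to produce them. Take the $e^{-t}$-neighborhood of $K$, and consider on $X$ the condenser formed by one of its lifts and all the others. Let $e(t)$ be its capacity. We bound the $L^2$ norm of the Levi form of the equilibrium potential in terms of $e'(t)$, and we show that $t\,e(t)\to\infty$ unless $K$ is analytic. Together these facts give a plurisubharmonic function in the limit. This step only requires index two, and already yields a Lefschetz theorem:

\begin{proposition}\label{onto}
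Let $K\subset Y$ be a non empty compact pseudoconcave set which is not a negative hypersurface, and let $U$ be a connected open neighborhood of $K$. If $\pi_1(U)\to\pi_1(Y)$ is not onto, then $K$ supports a closed positive $(1,1)$-current $T\neq0$ with $\int\{T\}^2\wedge\omega^{n-2}=0$.
\end{proposition}

In particular $\pi_1(U)\to\pi_1(Y)$ is always onto when $h^{1,1}(Y)=1$.

A third sheet provides a second function, which is pluriharmonic across a lift of $K$. Comparing the two, we find in $U$ a leaf which stays away from all singularities. If this leaf is compact, we get a holomorphic fibration. Otherwise its closure is a Levi flat hypersurface, whose dual tree in the universal covering turns out to be a line.

\subsection{Comparison with earlier work}
Positive self-intersection is covered by the weak Lefschetz theorems of Nori \cite{Nor} and Napier--Ramachandran \cite{NR98}. Campana \cite{Cam} answered his question for curves with torsion normal bundle. For a divisor and a finite index, Theorem \ref{main} reduces on a Galois closure to the theorem of Totaro \cite{Tot} and Pereira \cite{Per} on three disjoint divisors.

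The use of the Hodge index theorem on an infinite covering is the idea of \cite{Din}. Our Lemma \ref{ddc} is the $\partial\dbar$-lemma of \cite[sect.~5]{Din}, completed in the parabolic case by Evans potentials, as in \cite{NR95}. Finding compact leaves by the coarea formula is an idea of Gromov \cite{Gro}.

The integration by parts on a smooth pseudoconvex boundary goes back to Grauert and Riemenschneider \cite{GR}. The factorisation theorems of Delzant--Gromov \cite{DG} and Napier--Ramachandran \cite{NR95,NR08} concern manifolds with three ends or three filtered ends, under assumptions such as bounded geometry or a plurisubharmonic exhaustion. Our $Y\setminus K$ is only locally Stein, and the ends of $X$ are unknown. Proposition \ref{tree} is close to these theorems, and to Simpson's theorem on the leaves of a holomorphic one-form \cite{Sim}; we prove it directly. Lefschetz theorems for Levi flat submanifolds were obtained by Ni and Wolfson \cite{NW} under positivity of the curvature. Levi flat neighborhoods of semipositive divisors are studied by Koike \cite{Koi}.

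\section{preliminaries}
\subsection{Notations}
Coverings are connected and unramified, and carry the pull-back of $\omega$. Summation along the fibers of a covering $p$ is written $p_*$. We put $d^c=i(\dbar-\partial)$, so that $\Lambda dd^c=\Delta$, and $\alpha.\beta=\int\alpha\wedge\beta\wedge\omega^{n-2}$. A real $(1,1)$-form $\gamma$ with $\Lambda\gamma=0$ satisfies
\begin{equation}\label{primitive}
\gamma\wedge\gamma\wedge\omega^{n-2}=-(n-2)!\,|\gamma|^2\,dV .
\end{equation}
On a compact K\"ahler manifold, the Hodge index theorem and the $\partial\dbar$-lemma give:
\begin{trivlist}
\item[(H)] Let $\alpha,\beta$ be closed real $(1,1)$-forms with $\alpha.\alpha\geq0$, $\beta.\beta\geq0$, $\alpha.\beta=0$, $\alpha.\omega>0$ and $\beta.\omega>0$. Then $\alpha-\lambda\beta$ is $dd^c$-exact for some $\lambda>0$.
\end{trivlist}
Distinct irreducible hypersurfaces have non negative intersection number. So a compact hypersurface which is not negative supports an effective real divisor $D\neq0$ with $D.D\geq0$.

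\begin{lemma}\label{truncation}
Let $P$ be a relatively compact connected domain with smooth boundary. Let $g\in W^{1,2}(P)$ satisfy $\int_{\{a<g<b\}}|dg|^2\leq b-a$ for all $a<b$, and let $m$ be a median of $g$. Then $\|g-m\|_{L^1(P)}$ is bounded by a constant depending only on $P$.
\end{lemma}
\begin{proof}
The function $\min((g-m)^+,s)$ vanishes on half of $P$. The Sobolev--Poincar\'e inequality gives $s^2\operatorname{vol}\{g\geq m+s\}^{(n-1)/n}\leq Cs$. So this volume is $O(s^{-n/(n-1)})$, which is integrable at infinity. The same applies to $-g$.
\end{proof}

\subsection{Pseudoconcave sets}
We use three known results.
\begin{trivlist}
\item[(A)] (S\l odkowski \cite{Slo}.) A closed set $K$ is pseudoconcave if and only if no local smooth function whose Levi form has at least two positive eigenvalues has a strict local maximum on $K$. Subtracting $\varepsilon|z-x|^2$, one may omit the word strict.
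\item[(B)] (Oka, Nishino \cite[Chap.~4]{Nis}.) Let $P'\subset\CC^{n-1}$ be a polydisc and let $K$ be a bounded pseudoconcave subset of $P'\times\CC$. If the fibers of $K$ over a set of positive measure in $P'$ are finite, then $K$ is a complex hypersurface or is empty.
\item[(C)] (Takeuchi, Elencwajg \cite{Ele}; see also \cite{GW}.) Let $\delta$ be the distance to a compact pseudoconcave set $K\subset Y$. Then $dd^c(-\log\delta)$ is bounded below by a multiple of $\omega$ on $\{0<\delta<\delta_0\}$, for some $\delta_0>0$. By Richberg's approximation \cite{Ric}, this set carries a smooth function $r$ with $|r+\log\delta|\leq1$ and $dd^cr\geq-A\omega$, for a constant $A\geq0$.
\end{trivlist}

\begin{lemma}\label{max}
Let $K$ be pseudoconcave in a complex manifold.
\begin{trivlist}
\item[1)] If $g$ is pluriharmonic and $g\leq0$ on $K$, then $K_0=K\cap\{g=0\}$ is pseudoconcave.
\item[2)] If $K$ lies in a complex hypersurface, it is a union of irreducible components.
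\end{trivlist}
\end{lemma}
\begin{proof}
1) Otherwise (A) gives a ball $P$ centered at $x\in K_0$ and a function $w$, with two positive Levi eigenvalues on $\overline P$, such that $w<w(x)$ on $K_0\cap\partial P$. For large $s$ we have $w+sg<w(x)$ on $K\cap\partial P$. So $w+sg$ has a local maximum on $K$, against (A).

2) By Hartogs' theorem, the trace of $K$ on the regular part of the hypersurface is open and closed, and an analytic set of codimension two contains no non empty pseudoconcave set.
\end{proof}

\subsection{Leaves of a pluriharmonic function}\label{leaves}
Let $v$ be pluriharmonic. Its \emph{leaves} are those of the foliation $\ker\partial v$ on $\{dv\neq0\}$. A leaf is \emph{bounded} if it is relatively compact in $\{dv\neq0\}$. A \emph{collar} of $v$ is an open set on which $v$ is a proper submersion onto an interval, with connected levels, each leaf being dense in its level. A plurisubharmonic function on a collar is constant on each level: the set where it reaches its maximum on the level is closed and is a union of leaves.

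\begin{lemma}\label{bounded}
Let $L$ be a bounded leaf of $v$. If $L$ is compact, it is a fiber of a proper holomorphic submersion $F$ with connected fibers, defined near $L$, with $\re F=v$. Otherwise $\overline L$ is a level of a collar.
\end{lemma}
\begin{proof}
If $L$ is compact, the closed form $\partial v$ vanishes on $L$, so it is exact on a tubular neighborhood. This gives $F$.

Assume $L$ is not compact. Let $\Sigma$ be the regular part of its level, and $\xi$ a vector field on $\Sigma$ with $d^cv(\xi)=1$. The flow $\phi_s$ of $\xi$ is defined near $\overline L$ for $|s|\leq\varepsilon$. It preserves the closed form $d^cv|_\Sigma$, which defines the foliation. Some flow box contains an accumulating sequence of plaques of $L$, so $\phi_s(L)=L$ for arbitrarily small $s\neq0$. Taking multiples and limits, $\phi_s(\overline L)\subset\overline L$ for all $|s|\leq\varepsilon$. Hence $\overline L$ is a compact component of $\Sigma$.

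The form $d^cv$ has the same periods on $\overline L$ and on the neighboring levels. On a compact connected manifold, the leaves of a non singular closed one-form are all compact if its group of periods is discrete, and all dense otherwise. This gives the collar.
\end{proof}

Infinitely many pairwise disjoint irreducible hypersurfaces of a compact K\"ahler manifold are components of fibers of a holomorphic fibration (\cite{Per}; compare \cite[Theorem 2.1.5]{Din}). Therefore:
\begin{trivlist}
\item[(F)] If a pluriharmonic function on an open subset of a compact K\"ahler manifold has a compact leaf, then infinitely many of its leaves are smooth fibers of a holomorphic fibration of the manifold.
\end{trivlist}

\section{The potential of a pseudoconcave set.}
\subsection{The $\partial\dbar$-equation on an infinite covering}

\begin{lemma}\label{ddc}
Let $X\to Y$ be an infinite covering. Let $\theta$ be a smooth closed real $(1,1)$-form with compact support in $X$, with $\theta.\theta\geq0$ and $\theta.\omega>0$. Then $\theta=dd^cv$ for a smooth function $v$ such that one of the following holds:
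\begin{trivlist}
\item[a)] $dv$ is a limit in $L^2$ of differentials of smooth functions with compact support;
\item[b)] $v$ tends to $+\infty$ at infinity.
\end{trivlist}
\end{lemma}
\begin{proof}
We first solve $\Delta v=\Lambda\theta$. If $X$ has a Green function, then $g\mapsto\int g\,\Lambda\theta$ is continuous on $C_c^\infty(X)$ for the norm $\|dg\|$. The Riesz theorem gives a solution satisfying a).

Otherwise $X$ is parabolic and has an Evans potential: a smooth function $E$, harmonic off a compact set, which tends to $+\infty$ at infinity (Nakai; see \cite{HN}). Its flux $\int\Delta E$ is positive. So we may scale $E$ to make $g=\Lambda\theta-\Delta E$ have integral zero. By the Poincar\'e inequality on a domain containing $\supp g$, the functional $\frac12\|dw\|^2+\int gw$ has a minimiser among functions of finite energy, unique up to a constant. It solves $\Delta w=g$. It is bounded, since truncating it at its extreme values on $\supp g$ does not increase the functional. Thus $v=E+w$ satisfies b).

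In this second case, testing the equation against $\min((b-v)^+,b-a)$ gives
$$\int_{\{a<v<b\}}|dv|^2\leq(b-a)\|\Lambda\theta\|_{L^1}.$$
Apply Lemma \ref{truncation} to the lifts of finitely many balls covering $Y$. Since $v$ is harmonic off a compact set, interior estimates show that $dv$ is bounded.

In both cases there are Lipschitz functions $\zeta_j$ with compact support, equal to $1$ on any given compact set for large $j$, such that $\int|d\zeta_j|^2|dv|^2\to0$. Take $|d\zeta_j|\leq1/j$ in case a), and $\zeta_j=\min(1,(2-v/j)^+)$ in case b). The form $\gamma=\theta-dd^cv$ is closed, $\Lambda\gamma=0$ and $\theta.\gamma=\theta.\theta$. By (\ref{primitive}) and Stokes' formula, for large $j$,
$$(n-2)!\int\zeta_j^2|\gamma|^2=-\theta.\theta-2\int\zeta_j\,d\zeta_j\wedge d^cv\wedge\gamma\wedge\omega^{n-2}.$$
The Cauchy--Schwarz inequality gives $\|\zeta_j\gamma\|\to0$. Hence $\gamma=0$.
\end{proof}

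\subsection{Condensers}\label{condensers}
In the rest of this section, $U\subset Y$ is a connected open set and $p:X\to Y$ is a covering of degree at least two, with a section $\sigma$ over $U$. For $N\subset U$ we write $N_1=\sigma(N)$ and $N'=p^{-1}(N)\setminus N_1$.

Let $N\subset U$ be compact, with non empty interior. A function of $W^{1,2}(X)$ is \emph{admissible} for $N$ if it equals $1$ on $N_1$ and $0$ on $N'$, almost everywhere. Let $w$ be the difference of two such functions. Then $\bar w=(p_*w^2)^{1/2}$ vanishes on $N$ and $|d\bar w|^2\leq p_*|dw|^2$. So the Poincar\'e inequality on $Y$ gives $\|w\|\leq C\|dw\|$.

It follows that there is a unique admissible function $u$ of least energy $e=\int|du|^2$. It is harmonic on $\Omega=X\setminus p^{-1}(N)$, and $0\leq u\leq1$. We have $e>0$ because $N'\neq\emptyset$. The Euler equation reads
\begin{equation}\label{euler}
\int_X\langle du,dw\rangle=e\qquad\text{for every admissible }w.
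\end{equation}
Taking $w=\min(1,(u-a)^+/(b-a))$ with $0\leq a<b\leq1$, we obtain
\begin{equation}\label{slab}
\int_{\{a<u<b\}}|du|^2\leq e\,(b-a),
\end{equation}
and this remains true for all $a<b$.

\begin{lemma}\label{bochner}
Assume that, near its boundary, $N=\{r\geq t\}$, where $r$ is smooth, $dr\neq0$ and $dd^cr\geq-A\omega$. Then $u$ is continuous on $X$, smooth on $\overline\Omega$, tends to $0$ at infinity, and
$$\int_\Omega|dd^cu|^2\leq(n-1)A\int_{\partial\Omega}\frac{|du|^2}{|dr|}.$$
\end{lemma}
\begin{proof}
The boundary values of $u$ vanish outside the compact set $\partial N_1$. Apply the interior and boundary elliptic estimates on the lifts of finitely many charts of $Y$. They show that the $C^k$ norms of the branches of $u|_{\overline\Omega}$ are square summable, for every $k$. This proves the first assertions. It also shows that $p_*|du|^2$ and $p_*(d^cu\wedge dd^cu)$ are smooth on $\overline{Y\setminus N}$, so Stokes' formula applies.

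Near a boundary point, $u=\text{const}+h\,(r-t)$ with $h$ smooth. The pull-back of $d^cu\wedge dd^cu$ to $\partial\Omega$ is $h^2d^cr\wedge dd^cr$. Since $r<t$ on the side of $\Omega$, formula (\ref{primitive}) gives
$$-(n-2)!\int_\Omega|dd^cu|^2=\int_{\partial\Omega}h^2d^cr\wedge dd^cr\wedge\omega^{n-2}\geq-(n-1)!\,A\int_{\partial\Omega}h^2|dr| .$$
Finally $|du|=|h|\,|dr|$ on $\partial\Omega$.
\end{proof}

Let now $K\subset U$ be a non empty compact pseudoconcave set, and take $r$ as in (C). For large $t$, the set $N_t=K\cup\{r\geq t\}$ is compact, lies in $U$ and contains $\{\delta\leq\exp(-t-1)\}$. Let $u_t$, $e(t)$ and $\Omega_t$ be the objects attached to $N_t$. The function $e(t)$ is non increasing.

\begin{lemma}\label{derivative}
For almost every large $t$, $\int_{\Omega_t}|dd^cu_t|^2\leq-(n-1)A\,e'(t)$.
\end{lemma}
\begin{proof}
Let $t$ be a regular value of $r$ at which $e$ is differentiable. For small $s>0$, the function $u_{t-s}$ is admissible for $N_t$, and it is locally constant over $\{r>t-s\}$. By (\ref{euler}),
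$$e(t-s)-e(t)=\int_X|du_{t-s}-du_t|^2\geq\int_{\{t-s<r<t\}}p_*|du_t|^2 .$$
Divide by $s$ and let $s\to0$. The coarea formula gives $-e'(t)\geq\int_{\partial\Omega_t}|du_t|^2/|dr|$. We conclude by Lemma \ref{bochner}.
\end{proof}

\begin{lemma}\label{capacity}
If $K$ is not a complex hypersurface, then $t\,e(t)\to+\infty$.
\end{lemma}
\begin{proof}
Assume that $t_k\,e(t_k)$ is bounded for some sequence $t_k\to\infty$. Let $P=P'\times P''$, with $P''\subset\CC$, be a coordinate polydisc which is relatively compact in a larger one contained in $U$. Let $\sigma'\neq\sigma$ be a section of $p$ over the larger polydisc. The function $w_k=u_{t_k}\circ\sigma-u_{t_k}\circ\sigma'$ equals $1$ on $N_{t_k}\cap P$. The Poincar\'e inequality, on a fixed connected domain of $X$ containing both lifts of $P$, gives $\|w_k\|^2_{W^{1,2}(P)}\leq Ce(t_k)$. By Fubini's theorem and Fatou's lemma,
$$\ell(z)=\liminf_k\;t_k\|w_k(z,\cdot)\|^2_{W^{1,2}(P'')}<\infty\qquad\text{for almost every }z\in P'.$$
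Fix such a $z$ and a subsequence realising $\ell(z)$. Let $a_1,\dots,a_q$ be distinct points of the fiber of $K\cap P$ over $z$, and choose disjoint discs $D(a_j,2s)\subset P''$. The function $w_k(z,\cdot)$ equals $1$ on $D(a_j,\kappa\exp(-t_k))$, for a fixed $\kappa>0$. Its $L^2$ norm tends to $0$, so its mean on some circle of center $a_j$ and radius in $[s,2s]$ is $o(1)$. Its energy on $D(a_j,2s)$ is therefore at least $(2\pi-o(1))/t_k$. Hence $2\pi q\leq\ell(z)$. Thus almost all fibers of $K\cap P$ are finite, for every such $P$.

Let $x\in K$. A punctured coordinate ball around $x$ is covered by countably many polydiscs $P$ in whose coordinates the complex lines through $x$ are vertical. So some line through $x$ meets $K$ in a countable set, and it contains a small circle centered at $x$ which misses $K$. We obtain a polydisc $P$ centered at $x$ with $K\cap(\overline{P'}\times\partial P'')=\emptyset$. Almost all fibers of $K\cap P$ are finite, so $K\cap P$ is a hypersurface by (B).
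\end{proof}

\subsection{Existence of the potential}
This is the main step.

\begin{proposition}\label{potential}
Assume that $K$ is not a negative hypersurface. Then there is a plurisubharmonic function $\varphi$ on $U$, with infimum $m\in[-\infty,+\infty[$, such that:
\begin{trivlist}
\item[1)] $dd^c\varphi$ is non zero and is supported in $K$;
\item[2)] $\varphi=m$ almost everywhere on $K$, and the infimum of $\varphi$ on every neighborhood of $K$ is $m$.
\end{trivlist}
\end{proposition}
\begin{proof}
a) Assume that $K$ is a hypersurface. Take an effective real divisor $D\neq0$ supported in $K$ with $D.D\geq0$. By the Poincar\'e--Lelong equation, its integration current is $\theta+dd^cg$, where $\theta$ is smooth and both $\theta$ and $g$ have compact support in $U$. Write $p^*\theta=\theta_1+\theta'$ according to $p^{-1}(U)=U_1\cup U'$. Apply Lemma \ref{ddc} to $\theta_1$ if $p$ is infinite, and (H) to $\theta_1,\theta'$ if $p$ is finite. In both cases $\theta=dd^cv$ on $U\simeq U_1$. Then $\varphi=g+v$ has the required properties, with $m=-\infty$.

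b) Assume that $K$ is not a hypersurface. The function $R=1/e$ is non decreasing, and $R(t)=o(t)$ by Lemma \ref{capacity}. So there are regular values $t_k\to\infty$ of $r$ at which Lemma \ref{derivative} holds and $R'(t_k)\to0$. On $U$ put
$$\varphi_k=\frac{1-u_{t_k}\circ\sigma}{e(t_k)} .$$
This function is non negative, vanishes on $N_{t_k}$, and is harmonic and smooth up to the boundary outside $N_{t_k}$. Hence $dd^c\varphi_k=\gamma_k+\Theta_k$. Here $\gamma_k$ is the pointwise Levi form on $U\setminus N_{t_k}$, and $\Theta_k$ is $dr\wedge d^cr$ times a positive measure on $\partial N_{t_k}$. By Lemma \ref{derivative},
$$\|\gamma_k\|^2_{L^2}\leq(n-1)A\,R'(t_k)\longrightarrow0 .$$
Apply (\ref{euler}) to a cut-off function supported in $U_1$. It shows that $\mu_k=\Delta\varphi_k$ is a probability measure on $\partial N_{t_k}$.

By (\ref{slab}), Lemma \ref{truncation} applies to $\varphi_k$ on each member of an exhaustion of $U$ by connected domains. So there are constants $m_k\geq0$ such that the subharmonic functions $\psi_k=\varphi_k-m_k$ are bounded in $L^1_{loc}(U)$. After extraction, $\psi_k\to\varphi$ in $L^1_{loc}(U)$ and smoothly on compact subsets of $U\setminus K$, and $-m_k\to m\in[-\infty,0]$. The current $dd^c\varphi=\lim\Theta_k$ is positive and supported in $K$, and $\mu=\Delta\varphi$ is a probability measure. This proves 1).

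Clearly $\varphi\geq m$, with equality almost everywhere on $K$. Let $\zeta\in C_c^\infty(U)$ be equal to $1$ near $K$. The singular supports of $\varphi$ and $\psi_k$ are disjoint, and $\psi_k=-m_k$ on $K$. For large $k$, Green's formula gives
$$\int\varphi\,d\mu_k+m_k=\int\zeta\,(\varphi\Delta\psi_k-\psi_k\Delta\varphi)=\int\langle d\zeta,\psi_k\,d\varphi-\varphi\,d\psi_k\rangle\longrightarrow0 .$$
So $\int\varphi\,d\mu_k\to m$. Since $N_{t_k}$ shrinks to $K$, this proves 2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{onto}]
Use the covering attached to the image of $\pi_1(U)$ and put $T=dd^c\varphi$. With $\zeta$ as above, $T$ is cohomologous to $\theta=dd^c((1-\zeta)\varphi)$. This smooth form has compact support in $U$ and is exact on $U$. So $\theta.\theta=0$.
\end{proof}

\section{Construction of a bounded leaf.}
\subsection{Setting}
We assume the hypotheses of Theorem \ref{main}. Let $p:X\to Y$ be the covering with fundamental group $H$, and let $\varphi$ be given by Proposition \ref{potential}. We do not know that $\varphi$ is continuous, so its levels might accumulate on $K$. This section deals with that difficulty.

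Fix a connected domain $V$ with smooth boundary, $K\subset V\Subset U$. By the minimum principle, for each component of $\partial V$, either $\varphi\equiv m$ near it or $\varphi>m$ on it. By the maximum principle the second case occurs. Choose $m<a<b$ such that $\varphi>b$ on all components of the second kind. Then $\{x\in V:a\leq\varphi(x)\leq b\}$ is relatively compact in $V$.

The function $\varphi\in W^{1,1}(V)$ is $<a$ on a non empty open set and $>b$ on another one. So $d\varphi\neq0$ on a subset of positive measure of $\{a<\varphi<b\}$. Since $K\cap\{\varphi>a\}$ has measure zero, the open set
$$O=\{x\in V\setminus K:\ a<\varphi(x)<b,\ d\varphi(x)\neq0\}$$
is not empty.

Let $\chi$ be a smooth convex function which vanishes on $]-\infty,a]$, with $\chi''>0$ exactly on $]a,b[$. Let $\zeta\in C_c^\infty(V)$ be equal to $1$ near $K$. On $V$ put
$$T=dd^c\chi(\varphi),\qquad\theta=dd^c\bigl((1-\zeta)\chi(\varphi)\bigr).$$
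The current $T$ is closed and positive. Its support $S$ is compact and contains $O$, where $T=\chi''(\varphi)\,d\varphi\wedge d^c\varphi$. The form $\theta$ is smooth with compact support in $V$, and $\theta.\theta=0$, $\theta.\omega>0$.

\subsection{A second pluriharmonic function}

\begin{lemma}\label{second}
There are a covering $q$ of $Y$, a component $W$ of $q^{-1}(V)$ and a pluriharmonic function $v$ on $W$ which has a bounded leaf meeting $q^{-1}(O)$.
\end{lemma}
\begin{proof}
In each case we shall find a non constant $v$ such that
\begin{equation}\label{directed}
dv\wedge d^cv\wedge q^*T\wedge\omega^{n-2}=0\quad\text{on }W.
\end{equation}
Let us first draw the consequences. In coordinates where $v=\re z_n$, positivity forces $q^*T=\tau\,i\,dz_n\wedge d\bar z_n$, and closedness forces $\tau$ to depend on $z_n$ only. Thus $\partial v\wedge q^*\partial\varphi=0$ over $O$, and a leaf which meets $q^{-1}(S)$ stays in it. For almost every $x\in W\cap q^{-1}(O)$, the value $c=v(x)$ is regular. The leaf through $x$ then lies in
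$$\Sigma_c=W\cap q^{-1}(S)\cap\{v=c\},$$
which is closed in the covering and contains no critical point. So it is enough to know that $\Sigma_c$ is compact, or that the leaf is compact.

\medskip
1) \emph{The index is finite.} Let $q:\widehat X\to Y$ be the Galois closure of $p$. The number of components of $q^{-1}(V)$ is the index of the image of $\pi_1(V)$ in the Galois group, so it is at least three. Choose three components $V^1,V^2,V^3$. By (H), there are positive multiples $\theta^i$ of $q^*\theta|_{V^i}$, extended by zero, and smooth functions $v_{ij}=-v_{ji}$ with
$$\theta^i-\theta^j=dd^cv_{ij},\qquad v_{12}+v_{23}+v_{31}=0 .$$
For $\{i,j,k\}=\{1,2,3\}$, let $G_i$ be the component of $\widehat X\setminus(\supp\theta^j\cup\supp\theta^k)$ which contains $V^i$. The function $v_{jk}$ is pluriharmonic on $G_i$. Since $\partial G_i\subset G_j\cup G_k$, the three sets cover $\widehat X$.

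Suppose that $v_{jk}$ is constant on $V^i$, hence on $G_i$, for each $i$. Then $dv_{12}=0$ on $G_1\cap(G_2\cup G_3)$. The form equal to $d^cv_{12}$ on $G_1$ and to $0$ on $G_2\cup G_3$ is a global primitive of $\theta^1$. This contradicts $\theta^1.\omega>0$. So some $v=v_{jk}$ is non constant on $W=V^i$.

The current $q^*T$ has compact support in $W$. Hence $\int_Wdd^c(v^2)\wedge q^*T\wedge\omega^{n-2}=0$, which is (\ref{directed}), and $\Sigma_c$ is compact.

\medskip
2) \emph{The index is infinite.} Take $q=p$. Lemma \ref{ddc} gives $v$ on $X$ with $dd^cv=\theta_1$, the lift of $\theta$ to $V_1$. We claim that $v$ is non constant on some component $W$ of $V'$. The complement of a compact smooth domain containing $V_1$ has finitely many components, and the unbounded ones meet $V'$. If the claim failed, $v$ would be constant on each of these. Then $d^cv$ would have compact support, against $\theta_1.\omega>0$.

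\smallskip
2.1) Assume that $v$ tends to $+\infty$. Let $\kappa$ be smooth, convex and zero near $+\infty$. Then $\kappa(v)\,p^*T$ has compact support in $W$, so
$$\int_W\kappa''(v)\,dv\wedge d^cv\wedge p^*T\wedge\omega^{n-2}=0 .$$
Varying $\kappa$ gives (\ref{directed}), and $\Sigma_c$ is compact.

\smallskip
2.2) Assume that $v$ satisfies a) of Lemma \ref{ddc}. The holomorphic form $\partial v$ is square integrable on $W$. So $\beta=(p|_W)_*(dv\wedge d^cv)$ is smooth and closed on $V$. Since $T-\theta=dd^c(\zeta\chi(\varphi))$,
$$\int_V\beta\wedge T\wedge\omega^{n-2}=\int_V\beta\wedge\theta\wedge\omega^{n-2}=\int_Wdv\wedge d^cv\wedge p^*\theta\wedge\omega^{n-2}.$$
The form $d^cv\wedge p^*\theta\wedge\omega^{n-2}$ on $W$, extended by zero, is smooth, closed and square integrable on $X$. By a) the last integral vanishes, which gives (\ref{directed}). If $W\to V$ is finite, then $\Sigma_c$ is compact.

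\smallskip
2.3) There remains the case of 2.2) where $W\to V$ is infinite. Let $\eta_j$ be the local branches of $\partial v|_W$. For $l\geq2$, the sum $s_l=\sum_j\eta_j^l$ is a holomorphic symmetric differential on $V$. Locally on $O$ we have $\eta_j=\lambda_j\partial\varphi$, with $\lambda_j$ holomorphic, $d\lambda_j\wedge\partial\varphi=0$ and $\sum|\lambda_j|^2<\infty$. Fix a point of $O$ where no $\lambda_j$ vanishes. At this point the function $t\mapsto\sum\lambda_j^2/(1-t\lambda_j)$ has poles, so $\sum\lambda_j^l\neq0$ for some $l\geq2$.

By analytic continuation from $p^{-1}(O)$, there is a meromorphic function $h$ on $W$ with
$$(\partial v)^l=h\,p^*s_l,\qquad dh\wedge\partial v=0 .$$
Its values $\lambda_j^l/\sum_i\lambda_i^l$ above the chosen point are non zero and tend to zero. So $h$ is not constant.

Let $W^0$ be the set where $h$ is holomorphic, $dh\neq0$ and $dv\neq0$. Its complement in $W$ is analytic. On $W^0$ we have $\partial v=\lambda\,dh$, where $\lambda$ is non zero and locally constant on the levels of $h$. The coarea formula gives
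$$\int_{\CC}\Bigl(\int_{W^0\cap h^{-1}(y)}|\lambda|^2\,\omega^{n-1}\Bigr)\,i\,dy\wedge d\bar y=\int_{W}i\,\partial v\wedge\dbar v\wedge\omega^{n-1}<\infty .$$
So for almost every $y$, each component of $W^0\cap h^{-1}(y)$ has finite volume. Choose $x\in W^0\cap p^{-1}(O)$ such that $y=h(x)$ has this property and $c=v(x)$ is a regular value.

Let $L$ be the irreducible component through $x$ of the zero divisor of $h-y$. The function $v$ is constant on $L$ and $c$ is regular, so $L$ is the leaf through $x$. It has finite volume because $L\cap W^0$ is connected. It is closed in $W$ and lies in $\Sigma_c$, so it is closed in $X$. By Lelong's inequality, $L$ has volume bounded below in every ball of a fixed small radius centered on it. Hence $L$ is compact.
\end{proof}

\begin{proposition}\label{leaf}
On some open subset of $U$, the function $\varphi$ is pluriharmonic and has a bounded leaf.
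\end{proposition}
\begin{proof}
Let $L$ be the leaf given by Lemma \ref{second}, and let $x\in L\cap q^{-1}(O)$. Let $W'\subset W$ be the neighborhood of $\overline L$ given by Lemma \ref{bounded}. On $W'$, the plurisubharmonic function $\varphi\circ q$ has the form $\kappa(F)$ if $L$ is compact, and $\kappa(v)$ otherwise. Near $x$ it is pluriharmonic with non zero differential. So $\kappa$ is harmonic near $F(x)$, respectively affine near $v(x)$, with $d\kappa\neq0$.

After shrinking $W'$ around $\overline L$, the function $\varphi\circ q$ is pluriharmonic on $W'$, has no critical point, and has the same leaves as $v$. Then $\varphi$ is pluriharmonic without critical points on $q(W')$, and the compact set $q(\overline L)$ is a union of leaves.
\end{proof}

\section{Factorisation.}
\subsection{The case of dense leaves}

\begin{proposition}\label{tree}
Let $M\subset Y$ be a level of a collar of a pluriharmonic function $w$. Assume that the image $H_0$ of $\pi_1(M)$ has index at least three in $G=\pi_1(Y)$. Then $M$ is a fiber of a pluriharmonic fibration whose covering $Z$ has fundamental group $H_0$.
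\end{proposition}
\begin{proof}
We may assume that the collar is $\{|w|<2\}$ and that $M=\{w=0\}$. Put $N=\{|w|\leq1\}$. Let $\widetilde Y$ be the universal covering and $Z=\widetilde Y/H_0$. We keep the letter $w$ for its lifts.

a) Let $u$ be the function of sect.~\ref{condensers} attached to $N$ and to $Z\to Y$. Lemma \ref{bochner} applies with $r=-|w|$ and $A=0$. So $u$ is pluriharmonic over $Y\setminus N$ and tends to $0$ at infinity.

Let $M'$ be a component of the preimage of $\{w=s\}$, with $1<|s|<2$. If $u\not\equiv0$ on $M'$, the set where $u|_{M'}$ is maximal is compact, non empty, and a union of leaves of $w$. These leaves are bounded. They are not compact, since their images in $Y$ are not. By Lemma \ref{bounded} they are dense in $M'$. So $u$ is constant on $M'$ in all cases. Being pluriharmonic, $u$ is locally an affine function of $w$ over $\{1<|w|<2\}$.

b) Consider the graph whose edges are the components $N^\alpha$, $\alpha\in G/H_0$, of the preimage of $N$ in $\widetilde Y$, and whose vertices are the components of the complement. It is a tree because $\widetilde Y$ is simply connected. Lifting and translating $u$, we get continuous functions $u_\alpha$, equal to $1$ on $N^\alpha$ and to $0$ on the other edges.

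Suppose that a vertex $\Omega$ meets three edges $\alpha,\beta,\gamma$. By a) and analytic continuation, the non constant functions $u_\alpha$ and $u_\beta$ satisfy an affine relation on $\overline\Omega$. But $(u_\alpha,u_\beta)$ takes the values $(1,0)$, $(0,1)$ and $(0,0)$ there. So every vertex has valence at most two.

The group $G$ is transitive on the edges, and there are at least three edges. Hence the tree is a line. The group $H_0$ fixes an edge and preserves $w$, so it acts trivially on the line. Thus $H_0$ is normal, and $\Gamma=G/H_0$ acts simply transitively on the edges.

c) The manifold $Z$ is therefore a chain of copies $N^k$ of $N$, $k\in\ZZ$, where $N^k$ and $N^{k+1}$ are joined by a domain $\Omega^k$. This domain is relatively compact, since its stabiliser in $\Gamma$ has order at most two. Near $N^k$ let $w_k=\pm w$, with the sign which makes it increase towards $\Omega^k$.

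On $\Omega^k$ we have $du_{k+1}=\lambda\,dw_k$ near $N^k$ and $du_{k+1}=\lambda'\,dw_{k+1}$ near $N^{k+1}$, with $\lambda,\lambda'>0$. The integral of $d^cw\wedge\omega^{n-1}$ on $\{w=s\}\subset Y$ is non zero and independent of $s$. Stokes' formula for $d^cu_{k+1}\wedge\omega^{n-1}$ on $\Omega^k$ thus gives $\lambda=\lambda'$.

Up to additive constants, the functions $w_k$ and $u_{k+1}/\lambda$ therefore glue to a pluriharmonic function $\rho$ on $Z$. The group $\Gamma$ preserves $d\rho$ up to sign, so it acts on $\RR$ by isometries. It permutes simply transitively the disjoint intervals $\rho(N^k)$ of length two. So the action is faithful, discrete and cocompact. By construction, each component of the preimage of $M$ in $\widetilde Y$ is a whole level of $\rho$.

d) We now treat the other levels. Let $\Gamma_0\subset\Gamma$ be the subgroup of translations and $Y_0=Z/\Gamma_0$. The form $\partial\rho$ descends to the compact manifold $Y_0$, and $\rho^{-1}(I)$ embeds in $Y_0$ for each short interval $I$.

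If $\rho$ had a compact leaf, (F) would give a holomorphic fibration $g$ of $Y_0$ with $dg\wedge\partial\rho=0$ on infinitely many fibers, hence everywhere. This is impossible, since $M$ has dense leaves. So each component $M'$ of a regular level is a level of a collar. Its fundamental group has image of infinite index in $\pi_1(Y_0)$. Apply a), b), c) to $M'\subset Y_0$. The resulting function on $\widetilde Y$ is an affine function of $\rho$, by analytic continuation. Hence $M'$ is a whole level of $\rho$.

The critical values of $\rho$ are isolated, since $\rho$ is proper and is locally constant on the analytic set $\{\partial\rho=0\}$. For regular values $s<t$, each component of $\rho^{-1}([s,t])$ meets $\rho^{-1}(t)$ by the maximum principle, so this compact set is connected. A critical level is a decreasing intersection of such sets. It is connected too.
\end{proof}

\begin{lemma}\label{level}
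Let $\rho:Z\to\RR$ define a pluriharmonic fibration. Let $E\subset Z$ be pseudoconcave, and let $c\in\rho(E)$ satisfy $\rho(E)\cap\,]c,c+\varepsilon[\,=\emptyset$ for some $\varepsilon>0$. Then $P=E\cap\rho^{-1}(c)$ is either the whole level, or a negative hypersurface which is open in $E$.
\end{lemma}
\begin{proof}
a) We first show that a non empty pseudoconcave subset $P$ of any level $\rho^{-1}(c)$ is the whole level, unless it is a negative hypersurface. Apply Proposition \ref{potential} to $P$ and to the covering $Z\to Y_0$, with $U=\rho^{-1}(I)$ for a short interval $I$ around $c$. The function $\varphi$ so obtained is constant on regular levels.

Every level contains a regular point of $\rho$, because the critical set does not disconnect $Z$. Looking near such points, we see that $\varphi=\kappa(\rho)$ with $\kappa$ convex. The function $\kappa$ is affine on both sides of $c$, and is not affine. Since $|\rho-c|$ is pluriharmonic near no point of $\rho^{-1}(c)$, the whole level lies in $\supp dd^c\varphi\subset P$.

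b) The set $P$ of the statement is pseudoconcave by Lemma \ref{max}. By a), it remains to show that $P$ is open in $E$ when it is a hypersurface. In that case $\rho-c=\re F$ near $P$, for a unique germ $F$ of holomorphic function vanishing on $P$. We may assume that $]c-\varepsilon,c[$ contains no critical value. Take a compact neighborhood $N\subset\{|\rho-c|<\varepsilon\}$ of $P$ in the domain of $F$. Then $\re F<0$ on $(E\cap N)\setminus P$.

If $P$ is not open in $E$, the value of $\re F$ at some point of $(E\cap N)\setminus P$ exceeds its maximum on $E\cap\partial N$. The same holds for $\re F+s\log|F|$ with $s>0$ small. The set $P'$ where this last function is maximal on $E\cap N$ is compact, and avoids $\partial N$ and $\{F=0\}$. By Lemma \ref{max} it is pseudoconcave, and so is the set $P''$ where $\rho|_{P'}$ is maximal.

Now $P''$ lies in a regular level, which contains no compact complex hypersurface. By a) it is the whole level. Then $F$ is defined near this level and is constant on its dense leaves. So $F$ is constant on a real hypersurface, which is absurd.
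\end{proof}

\subsection{Proof of Theorem \ref{main}}
We keep the notation $K_1=\sigma(K)$ and $K'=p^{-1}(K)\setminus K_1$. These sets are closed and disjoint.

\medskip
a) \emph{The maps $f$ and $f'$.} Take the bounded leaf of Proposition \ref{leaf}.

If it is not compact, Lemma \ref{bounded} and Proposition \ref{tree} give a pluriharmonic fibration $f$ with a fiber $F_0=M\subset U$. Moreover $\pi_1(Z)\subset H$. So $X=Z/\Gamma'$ for a subgroup $\Gamma'\subset\Gamma$, and $\rho$ induces $f':X\to B'=\RR/\Gamma'$.

If it is compact, (F) gives a holomorphic fibration $f$ with a smooth fiber $F_0\subset U$. The group $H$ contains the image of $\pi_1(F_0)$. So, over the set $B^*$ of regular values, $X$ is the pull-back of a covering of $B^*$. A small disc transverse to a component of a singular fiber shows that the monodromy around each puncture has finite order. Hence, for a small disc $D\subset B$, the components of $(f\circ p)^{-1}(D)$ are finite coverings of $f^{-1}(D)$. The Stein factorisation of $f\circ p$ gives a proper holomorphic map $f':X\to B'$ onto a Riemann surface.

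In both cases the fibers of $f'$ are connected, and each is mapped onto a fiber of $f$.

\medskip
b) \emph{Boundary fibers.} Put $J=f'(K_1)$. We prove that $f'^{-1}(\partial J)\subset K_1$. The same argument, with $Y$ in place of $X$, gives $f^{-1}(\partial f(K))\subset K$.

Let $f$ be pluriharmonic, and let $E$ be the preimage of $K_1$ in $Z$. Since $J$ is compact and connected, $\rho(E)$ is a locally finite union of closed intervals. A point of $\partial J$ lifts to an endpoint $c$, and Lemma \ref{level} applies to $\rho$ or to $-\rho$. If $P$ were a negative hypersurface open in $E$, it would be a finite covering of $K$. Then $K$ would be a negative hypersurface. So $\rho^{-1}(c)\subset E$.

Let $f$ be holomorphic. If $J$ is a point, then $K$ is a union of components of a fiber by Lemma \ref{max}. By Zariski's lemma (see \cite[Lemma 2.1.3]{Din}), a proper union of components is negative. So $K$ is a fiber of $f$, and $K_1$ is a fiber of $f'$.

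If $J$ is not a point, then $\partial J$ has no isolated point. In a coordinate disc, take $z_0\notin J$ close to $\partial J$ and a nearest point $z\in J$. Moving $z_0$ towards $z$, we make $z$ the only nearest point. Lemma \ref{max}, applied to $\log|z-z_0|-\log|f'-z_0|$, shows that $K_1\cap f'^{-1}(z)$ is pseudoconcave. So it is the whole fiber if $z$ is a regular value. Such points $z$ are dense in $\partial J$, and $f'$ is open. This proves the inclusion.

\medskip
c) \emph{The image is not all of $B$.} The set $p^{-1}(F_0)\cap U'$ contains a fiber of $f'$, and this fiber misses $K_1$. So $J\neq B'$ and $\partial J\neq\emptyset$. Suppose that $f(K)=B$. Then $B'$ is the union of the closed sets $J$ and $f'(K')$, so $\partial J\subset f'(K')$. A fiber over $\partial J$ then meets $K'$. But it lies in $K_1$ by b), a contradiction.

\medskip
d) \emph{The three special cases.} By b) and c), $\Omega=f^{-1}(B\setminus f(K))$ is a non empty union of components of $Y\setminus K$. This proves 1).

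A complex hypersurface has connected complement, so it is a union of fibers. The fibers of a pluriharmonic fibration have real dimension $2n-1$. So $f$ is holomorphic and $K$ is one fiber. Since $B'$ is compact or Stein, $X$ is holomorphically convex. This proves 2).

A compact connected real hypersurface $K$ of class $C^1$ is the boundary of each component of its complement. So $K=\partial\Omega\subset f^{-1}(\partial f(K))\subset K$. In the pluriharmonic case $\partial f(K)$ is finite and $K$ is connected, so $K$ is one fiber. This proves 3). \qed

\subsection{Sharpness}\label{examples}

\begin{remark}
Index two is not enough (compare the examples of \cite{Tot,Per}). Take a flat $\PP^1$-bundle over a curve of genus two, with monodromy group generated by $z\mapsto1/z$ and by an irrational rotation. The points $0$ and $\infty$ sweep out a smooth connected curve of self-intersection zero, whose fundamental group has index two. Its normal bundle is not torsion, so it is not a fiber.
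\end{remark}

\begin{remark}
Pluriharmonic fibrations occur. Let $Y=\CC^n/\Pi$ be a simple torus, and let $\rho$ be a real linear form with $\rho(\Pi)=\ZZ$. The image of $\{\rho=0\}$ satisfies i) and ii), and $Y$ has no holomorphic fibration. Let $E$ be an elliptic curve and $\tau\in E$ a point of order two. The quotient of $Y\times E$ by $(x,y)\mapsto(-x,y+\tau)$ has a pluriharmonic fibration over a segment.
\end{remark}

\begin{remark}
Let $B$ be a curve of genus two. The diagonal of $B\times B$ shows that i) is needed. For a small disc $D\subset B$, the set $(\partial D\times B)\cup(\overline D\times\{y\})$ satisfies the hypotheses and is not a union of fibers. So the connectedness assumption in 1) is needed.
\end{remark}

\begin{remark}
The K\"ahler assumption is needed. An Inoue surface $S_M$ fibers smoothly over a circle, with Levi flat three-tori as fibers. It contains no curve, and its finite coverings have first Betti number one. So it has no fibration of either kind.
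\end{remark}

\begin{remark}
The proof uses that $K_1$ embeds in $Y$. It does not classify the compact pseudoconcave subsets of an arbitrary infinite covering.
\end{remark}

\end{document}
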